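\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\Lev}{\mathcal L}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regular Stein neighborhoods at hyperbolic points]{On Regular Stein Neighborhoods of Real Surfaces with Hyperbolic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slapar's theorem on regular Stein neighborhood
bases of compact real surfaces whose complex points are flat and
hyperbolic. A single weighted homogeneous formula covers all values of
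the Bishop invariant. The proof does not use flatness, so the theorem
holds for arbitrary hyperbolic points.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex surface and $S\subset X$ a smooth compact real
surface without boundary. Generically $S$ is totally real outside a
finite set, and each exceptional point is elliptic or hyperbolic in the
sense of Bishop \cite{Bis}. The holomorphic discs that Bishop attached to
$S$ near an elliptic point rule out a basis of Stein neighborhoods.
At a hyperbolic point, Forstneri\v c and Stout \cite{FoS} proved local
polynomial convexity. This yields small Stein neighborhoods when all
complex points are hyperbolic, but gives no control of their topology.
Forstneri\v c \cite{For} raised the question whether there is then a
Stein basis of the following kind.

\begin{defn}\label{regular}
A basis $\{\Omega_\epsilon\}_{0<\epsilon<1}$ of open neighborhoods of $S$
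is \emph{regular} if each $\Omega_\epsilon$ satisfies
\begin{enumerate}
\item $\Omega_\epsilon=\bigcup_{t<\epsilon}\Omega_t$ and
$\overline\Omega_\epsilon=\bigcap_{t>\epsilon}\Omega_t$,
\item $\Omega_\epsilon$ admits a strong deformation retraction onto
$S=\bigcap_{t>0}\Omega_t$.
\end{enumerate}
\end{defn}

Forstneri\v c \cite[Theorem 2.2]{For} constructed such a basis when $S$
has the equation $w=\bar z^2$ near every complex point, using the function
$|w-\bar z^2|^2$. Slapar \cite[Theorem 1.2]{Sla} did so for all
\emph{flat} hyperbolic points, and expected flatness to be unnecessary.
We prove his theorem without that hypothesis.

\begin{thm}\label{main}
Suppose that the complex points of $S\subset X$ are finite in number and
hyperbolic. Then $S$ has a regular basis of Stein neighborhoods, each
relatively compact in $X$ with $\C^\infty$ strictly pseudoconvex boundary.
\end{thm}

The difficulty is local. Near a complex point one needs a nonnegative
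plurisubharmonic function whose zero set and critical set both equal $S$.
In \cite{Sla} there are two constructions, for Bishop invariant
$\alpha<0.52$ and for $\alpha>1/2$. Each expands the Levi form of a
polynomial with undetermined coefficients and solves a system of equations
and inequalities for them. The higher order terms of $S$ are estimated
afterwards. Star\v ci\v c's extension to immersed surfaces \cite{Sta}
retains the flatness assumption, and the recent explicit construction of
Slapar and Strle \cite{SlS} in $\CC^4$ uses the model $w=\bar z^2$, that
is, $\alpha=0$. We know of no other proof of Slapar's theorem, and of no
earlier proof in the nonflat case.

Here one formula, (\ref{Phi}), serves for every $\alpha<1$. The main
computation is the few lines of Lemma \ref{key}, and the constants are
then chosen one after another by compactness. Since the whole function is
weighted homogeneous, a dilation disposes of the higher order terms of
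$S$, flat or not.

Several ingredients are borrowed. From \cite{Sla} we take the coordinates
$u,v$, their weights, and the plan of treating the $z$ direction first and
supplying the $w$ direction by means of $\IM w$. Homogeneity is combined
with compactness of a sphere in \cite{Sta}, for unions of two planes, and
the dilation is the usual nonisotropic scaling. The patching and the
exhaustion in Section \ref{global} follow \cite{For} and \cite{Sla}. What
is new is the pair of functions in Lemma \ref{key} and their combination
(\ref{Phi}). The only substantial result we quote is Grauert's theorem
that a complex manifold with a smooth strictly plurisubharmonic exhaustion
function is Stein (\cite{Gra}; see also \cite[Theorem 5.2.10]{Hor}).

\section{Coordinates at a hyperbolic point}
A point $p\in S$ is \emph{complex} if $T_pS$ is invariant under the
complex structure $J$ of $X$, and \emph{totally real} otherwise. A complex
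point is \emph{hyperbolic} if, in some holomorphic coordinates
$(z,w)$ centered at $p$, with $z=x+iy$, the surface has the equation
\begin{equation}\label{normal}
w=q(z)+\tau(z),\qquad
q=\tfrac12\alpha z\bar z+\tfrac14(z^2+\bar z^2)
 =\tfrac12\big((1+\alpha)x^2-(1-\alpha)y^2\big),
\end{equation}
where $0\le\alpha<1$ and $\tau=O(|z|^3)$ is smooth and complex valued. At
a flat point $\tau$ can be taken real, and at a quadratic point $\tau=0$.

Fix $\beta$ with $\alpha<\beta<1$, and introduce the positive definite
form
$$g=\tfrac{\beta}{2}\big((1+\alpha)x^2+(1-\alpha)y^2\big).$$
Throughout, $\nabla$ and $\Delta$ denote the gradient and the Laplacian in
$(x,y)$ \emph{with $w$ held fixed}. Thus $\nabla q$ vanishes only for
$z=0$, and
\begin{equation}\label{qg}
|\nabla g|=\beta|\nabla q|,\qquad \Delta q=2\alpha,\qquad \Delta g=2\beta.
\end{equation}
On $\CC^2$ we put
$$u=\RE w-q(z),\qquad v=\IM w,\qquad R=\sqrt{u^2+v^2+g^2}.$$
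The quadric $w=q(z)$ is the set $\{u=v=0\}$, and $R$ is positive and smooth
off the origin.

Let $\delta_t(z,w)=(tz,t^2w)$ for $t>0$. A function $f$ has \emph{weight}
$m$ if $f\circ\delta_t=t^mf$ for all $t$. The functions $u,v,g,R$ have
weight $2$. The sets
$$\Sigma=\{R=1\},\qquad \Sigma_0=\Sigma\cap\{v=0\}$$
are compact, and the images of $\Sigma$ under the biholomorphic maps
$\delta_t$ cover $\CC^2\setminus\{0\}$.

We write $\Lev f$ for the Levi form of $f$, regarded as a function of a
point and a unit vector $\xi=(\xi_1,\xi_2)$:
$$\Lev f=f_{z\bar z}|\xi_1|^2+2\RE(f_{z\bar w}\xi_1\bar\xi_2)
+f_{w\bar w}|\xi_2|^2 .$$
In particular,
\begin{equation}\label{slice}
\Lev f=\tfrac14\Delta f\qquad\text{when }\xi_2=0.
\end{equation}

\section{Construction near a hyperbolic point}
The constants will be chosen by the following standard observation.

\begin{lem}\label{large}
Let $f$ and $h\ge0$ be continuous real functions on a compact space, with
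$f>0$ wherever $h=0$. Then $f+Mh>0$ for all sufficiently large $M$.
\end{lem}
\begin{proof}
On the compact set $\{f\le0\}$, the function $f$ is bounded and $h$ has a
positive lower bound. Elsewhere any $M\ge0$ will do.
\end{proof}

\subsection{The quadric}
Define two smooth functions of weight $2$ on $\CC^2\setminus\{0\}$ by
$$N=R+g,\qquad s=u\Big(1+\frac gR\Big).$$
The function $s$ has the same sign as $u$. The extra factor corrects a
defect of $u$: on the line $z=0$ the product $u\Delta u=-2\alpha u$ is not
positive when $u>0$.

\begin{lem}\label{key}
The following hold on $\CC^2\setminus\{0\}$.
\begin{enumerate}
\item[(a)] $\Delta(N^k)>0$ for every $k\ge1$.
\item[(b)] If $v=0$ and $\nabla s=0$ at some point, then $s\Delta s>0$
there.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $R$ is a convex function of $(u,v,g)$, the chain rule and
(\ref{qg}) give
$$\Delta R\ge\frac{u\Delta u+g\Delta g}{R}
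=\frac{-2\alpha u+2\beta g}{R}\ge-2\alpha .$$
Hence $\Delta N\ge2(\beta-\alpha)>0$ and
$\Delta(N^k)\ge kN^{k-1}\Delta N>0$.

(b) For $v=0$ we have $s=F(u,g)$ with $F(u,g)=u+ug/\sqrt{u^2+g^2}$, and
$$F_u=1+\frac{g^3}{R^3}\ge1,\qquad F_g=\frac{u^3}{R^3}\in[-1,1].$$
Therefore $|\nabla s|=|F_g\nabla g-F_u\nabla q|\ge(1-\beta)|\nabla q|$, so
$\nabla s=0$ forces $z=0$. At such a point $g=0$, $\nabla u=\nabla g=0$,
$s=u\ne0$, $F_u=1$ and $F_g=u/|u|$. Consequently
\[
s\Delta s=u(F_u\Delta u+F_g\Delta g)=-2\alpha u+2\beta|u|>0.\qedhere
\]
\end{proof}

Let $E=u\,\partial_u+v\,\partial_v$ in the real coordinates $(x,y,u,v)$.
This vector field generates the dilations of $(u,v)$ with $z$ fixed.

\begin{prop}\label{model}
There are an integer $n\ge2$ and constants $A,B,C>0$ such that the
function
\begin{equation}\label{Phi}
\Phi=u^2N^{2n-2}+As^{2n}+Bv^2N^{2n-2}+Cv^{2n},\qquad\Phi(0)=0,
\end{equation}
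has the following properties.
\begin{enumerate}
\item[(a)] $\Phi\ge0$ is $\C^2$ on $\CC^2$ and $\C^\infty$ off the origin,
with zero set $\{u=v=0\}$.
\item[(b)] $E\Phi>0$ outside $\{u=v=0\}$.
\item[(c)] $\Phi$ is strictly plurisubharmonic on $\CC^2\setminus\{0\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Properties (a) and (b) hold for any choice of the constants. Indeed,
$\Phi$ has weight $4n$, so its partial derivatives of order at most two
have weight at least $4n-4>0$ and tend to $0$ at the origin. Thus $\Phi$
is $\C^2$, and the rest of (a) is clear. Next,
$$EN=ER=\frac{u^2+v^2}{R}\ge0,\qquad
s\,Es=su\Big(1+\frac{g^3}{R^3}\Big)\ge0,$$
so $E\Phi\ge2(u^2+Bv^2)N^{2n-2}$, which gives (b).

By homogeneity it suffices to prove (c) at the points of $\Sigma$. We
choose $n,A,B,C$ in this order, each by Lemma \ref{large}.

\emph{Choice of $n$.} By Lemma \ref{key}(b) we can fix $n\ge2$ with
$s\Delta s+(2n-1)|\nabla s|^2>0$ on $\Sigma_0$. Then, on $\Sigma_0$,
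$$\Delta(s^{2n})=2ns^{2n-2}\big(s\Delta s+(2n-1)|\nabla s|^2\big)$$
is nonnegative and vanishes only where $u=0$.

\emph{Choice of $A$.} At points of $\Sigma_0$ with $u=0$ we have $z\ne0$,
and hence $\Delta(u^2N^{2n-2})=2|\nabla q|^2N^{2n-2}>0$. So we can fix $A$
such that
$$\Phi_1=u^2N^{2n-2}+As^{2n}$$
satisfies $\Delta\Phi_1>0$ on $\Sigma_0$.

\emph{Choice of $B$.} Let $h=v^2N^{2n-2}$ and $\Phi_2=\Phi_1+Bh$. By Lemma
\ref{key}(a), the function $\Delta h=v^2\Delta(N^{2n-2})$ is nonnegative
on $\Sigma$ and vanishes only on $\Sigma_0$, where $\Delta\Phi_1>0$. Over
$\Sigma_0$, the function $\Lev h=\frac12N^{2n-2}|\xi_2|^2$ is nonnegative
and vanishes only for $\xi_2=0$, where $\Lev\Phi_1>0$ by (\ref{slice}). So
we can fix $B$ such that both
\begin{equation}\label{two}
\Delta\Phi_2>0\ \text{ on }\Sigma\qquad\text{and}\qquad
\Lev\Phi_2>0\ \text{ on }\Sigma_0\times\{|\xi|=1\}.
\end{equation}

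\emph{Choice of $C$.} On $\Sigma\times\{|\xi|=1\}$, the function
$\Lev(v^{2n})=\frac12n(2n-1)v^{2n-2}|\xi_2|^2$ is nonnegative and vanishes
only if $\xi_2=0$ or $v=0$. In both cases $\Lev\Phi_2>0$, by (\ref{slice})
and (\ref{two}). Hence $\Lev\Phi=\Lev\Phi_2+C\Lev(v^{2n})>0$ on this
compact set for large $C$.
\end{proof}

\subsection{The general case}
Let $S$ be given near $p$ by (\ref{normal}), and put
$\zeta=w-q(z)-\tau(z)$. Then $(z,\zeta)$ are smooth coordinates in which
$S=\{\zeta=0\}$. The local diffeomorphism
$$\Theta(z,w)=(z,w-\tau(z))$$
fixes the origin and satisfies $(u+iv)\circ\Theta=\zeta$. It therefore
pulls $E$ back to the generator of the dilations
$(z,\zeta)\mapsto(z,t\zeta)$, which we again denote by $E$.

\begin{lem}\label{local}
On a small neighborhood $V$ of $p$, the function
$\varphi=\Phi\circ\Theta$ has the following properties.
\begin{enumerate}
\item[(a)] $\varphi\ge0$ is $\C^2$ on $V$ and $\C^\infty$ off $p$, with
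zero set $S\cap V$.
\item[(b)] $E\varphi>0$ on $V\setminus S$.
\item[(c)] $\varphi$ is strictly plurisubharmonic on $V\setminus\{p\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) are immediate from Proposition \ref{model}. Since $\Phi$
has weight $4n$,
$$t^{-4n}\varphi\circ\delta_t=\Phi\circ\Theta_t,\qquad\text{where}\quad
\Theta_t(z,w)=\big(z,w-t^{-2}\tau(tz)\big).$$
The $2$-jet of $\tau$ vanishes at $0$, so $\Theta_t$ tends to the identity
in $\C^2$ on compact sets as $t\to0$. Hence $\Phi\circ\Theta_t\to\Phi$ in
$\C^2$ near $\Sigma$. By Proposition \ref{model}(c) there are $c,t_0>0$
such that
\begin{equation}\label{uniform}
\Lev(t^{-4n}\varphi\circ\delta_t)\ge c\quad\text{over }\Sigma,
\qquad 0<t<t_0 .
\end{equation}
As $\delta_t$ is biholomorphic, $\varphi$ is strictly plurisubharmonic on
$\bigcup_{0<t<t_0}\delta_t(\Sigma)=\{0<R<t_0^2\}$, which is a punctured
neighborhood of $p$.
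\end{proof}

\section{Stein neighborhoods of the surface}\label{global}
We first recall a classical fact. For a Riemannian metric on $X$, the
function $\varphi_0=\dist(\cdot,S)^2$ is smooth near $S$. At $p\in S$ its
real Hessian $H$ is positive semidefinite with kernel $T_pS$, and
$4\Lev\varphi_0(\xi)=H(\xi,\xi)+H(J\xi,J\xi)$. If $p$ is totally real,
then $\xi\ne0$ and $J\xi$ cannot both lie in $T_pS$, so $\Lev\varphi_0>0$
at $p$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_1,\dots,p_k$ be the complex points, and let $\varphi_j$ on
$V_j\ni p_j$ be given by Lemma \ref{local}. Choose a Riemannian metric on
$X$ that is Euclidean in the coordinates $(z,\zeta)$ near each $p_j$. For
small $r>0$, the normal exponential map identifies
$T=\{\dist(\cdot,S)\le r\}$ with a compact disc bundle $\pi\colon T\to S$.
Near $p_j$ its fiber dilations are $(z,\zeta)\mapsto(z,t\zeta)$. Their
generator $E$ thus agrees there with the vector field in Lemma
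\ref{local}, and $E\varphi_0=2\varphi_0$ on $T$.

Take $r$ and pairwise disjoint open discs $D_j\subset S$ around the $p_j$
so small that $\pi^{-1}(D_j)\subset V_j$ and this description holds on
$\pi^{-1}(D_j)$. Let $\chi_j\colon S\to[0,1]$ be smooth, compactly
supported in $D_j$ and equal to $1$ near $p_j$. Put
$\chi_0=1-\sum_{j\ge1}\chi_j$ and
$$\psi=\sum_{j=0}^k(\chi_j\circ\pi)\,\varphi_j .$$
The function $\psi\ge0$ has zero set $S$. It is $\C^2$ on $T$ and
$\C^\infty$ off the points $p_j$. Since $E(\chi_j\circ\pi)=0$, we have
\begin{equation}\label{radial}
E\psi>0\quad\text{on }T\setminus S.
\end{equation}
Each $\varphi_j$ vanishes on $S$ together with its differential, so
$\Lev\psi=\sum_j\chi_j\Lev\varphi_j>0$ at every totally real point of $S$,
and hence nearby. Near $p_j$ we have $\psi=\varphi_j$. After decreasing
$r$, the function $\psi$ is therefore strictly plurisubharmonic on
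$T\setminus\{p_1,\dots,p_k\}$, and $\Lev\psi\ge0$ on $T$ by continuity.

Multiply $\psi$ by a constant so that $\psi\ge1$ on $\partial T$, and set
$$\Omega_\epsilon=\{a\in T:\psi(a)<\epsilon\},\qquad0<\epsilon<1.$$
These open sets are relatively compact in the interior of $T$. They form a
neighborhood basis of $S$, because $T$ is compact and $\psi^{-1}(0)=S$. By
(\ref{radial}), every $\epsilon\in(0,1)$ is a regular value of $\psi$. So
$\Omega_\epsilon$ has $\C^\infty$ strictly pseudoconvex boundary and
$\overline\Omega_\epsilon=\{\psi\le\epsilon\}$, which gives condition (1)
of Definition \ref{regular}. Again by (\ref{radial}), the fiber dilations
$a\mapsto ta$, $0\le t\le1$, map $\Omega_\epsilon$ into itself. They are
the deformation retraction required in (2).

Finally, $1/(\epsilon-\psi)$ is a plurisubharmonic exhaustion function of
$\Omega_\epsilon$ whose Levi form is positive except at the $p_j$. Let
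$\theta$ be smooth, compactly supported in $\Omega_\epsilon$, and equal to
$|z|^2+|w|^2$ near each $p_j$. By Lemma \ref{large}, applied to the unit
tangent vectors over the support of $\theta$, the $\C^2$ exhaustion
function $\theta+M/(\epsilon-\psi)$ is strictly plurisubharmonic for large
$M$. A $\C^2$-small smoothing near the $p_j$ preserves this property, so
$\Omega_\epsilon$ is Stein by Grauert's theorem.
\end{proof}

\begin{rem}
In the flat case, \cite[Theorem 4.2]{Sla} gives a function $\psi$ that is
$\C^\infty$ at the complex points as well. Theorem \ref{main} does not
need this, but it can be arranged at any hyperbolic point $p$ by modifying
the function $\varphi$ of Lemma \ref{local}.

Let $\rho=R\circ\Theta$, which is comparable to $R$ near $p$. By
homogeneity and the chain rule, $\varphi=O(\rho^{2n})$, and each
derivative of $\varphi$ or $\rho$ is bounded by a power of $1/\rho$. Also
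$|d\varphi|=O(\sqrt\varphi)$, since $\varphi\ge0$ is $\C^2$. Together with
(\ref{uniform}) and the product rule, this gives an integer $m\ge1$ such
that
$$\Lev\varphi\ge\rho^m,\qquad
\Lev(e^{-1/\rho}\varphi)\ge e^{-1/\rho}\big(\rho^m-\rho^{-m}\sqrt\varphi\,\big)$$
on a punctured neighborhood of $p$. The function
$\kappa(t)=\exp(-t^{-1/(8m)})$ vanishes to infinite order at $0$, and for
small $t\ge0$ it is convex with $\kappa'\ge\kappa$. Put
$$\tilde\varphi=\kappa\circ\varphi+e^{-1/\rho}\varphi .$$
All derivatives of $\tilde\varphi$ tend to $0$ at $p$, so it is
$\C^\infty$. It satisfies (a) of Lemma \ref{local}, and also (b) because
$E\rho\ge0$. Where $\varphi<\rho^{4m}$, the first summand is
plurisubharmonic and the second is strictly so. Where
$\varphi\ge\rho^{4m}$, we have
$\Lev\tilde\varphi\ge\rho^me^{-1/\sqrt\rho}-\rho^{-m}e^{-1/\rho}>0$ for
small $\rho>0$. Thus (c) holds too, and using $\tilde\varphi$ in place of
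$\varphi$ makes $\psi$ smooth everywhere.
\end{rem}

\end{document}
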